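# Watkins's conjecture for elliptic curves with a rational point of order two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Watkins conjectured that $2^{\operatorname{rank}E(\mathbb Q)}$ divides the modular degree of an elliptic curve $E/\mathbb Q$. We prove this for every curve with a rational point of order 2, with no condition on the reduction types. We also treat points of order 5, 7 and 9. The conjecture therefore holds for thirteen of the fourteen non-trivial torsion groups over $\mathbb Q$.

## 1. Introduction

Let $E/\mathbb Q$ have conductor $N$, and let $\nu$ be the number of primes dividing $N$. The modular degree $m_E$ is the least degree of a non-constant morphism $X_0(N)\to E$ over $\mathbb Q$. Watkins [Wa] conjectured that
$$\operatorname{rank}E(\mathbb Q)\le v_2(m_E).$$

### Previous results

Using Atkin–Lehner involutions, Dummigan and Krishnamoorthy [DK] proved $v_2(m_E)\ge \nu-1-\dim E(\mathbb Q)[2]$. For curves with a rational point of order 2, the conjecture was known in the following cases.

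- Semistable curves with exactly one such point, having either an odd number of non-split primes or no split prime (Caro–Pasten [CP]).
- Quadratic twists of a fixed curve by squarefree integers with sufficiently many prime factors (Esparza-Lozano–Pasten [EP]).
- Quadratic twists of curves of prime power conductor (Caro [Ca]).
- Many twists of curves of conductor $2^mp$, and conditionally many of those curves themselves (Hatley–Kundu [HK]).
- A positive proportion of curves, ordered by height (Bhakta–Krishnamoorthy [BK]).

For points of order 3, 5 and 7, [BK] gives conditional results for almost all curves. Odd modular degrees were studied in [CE, Ya, KK]. According to [Ca, HK], even the statement that positive rank forces $2\mid m_E$ remained open in one case: a point of order 2, additive reduction at 2, and at most two odd bad primes. Recent work on prime conductor is in [KS].

### New results

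Let $s(E)\ge\operatorname{rank}E(\mathbb Q)$ be the corank of the $2^\infty$-Selmer group.

**Theorem A.** *Let $E/\mathbb Q$ have a rational point of order 2. Then every non-constant morphism $\pi:X_0(N)\to E$ over $\mathbb Q$ satisfies $v_2(\deg\pi)\ge s(E)$. In particular, Watkins's conjecture holds for $E$.*

**Theorem B.** *Let $T\in E(\mathbb Q)$ have odd prime order $\ell$. Let $\sigma$ be the number of primes $p\not\equiv2\pmod3$ at which $E$ has additive reduction and $T$ has singular reduction. Then every curve $E_1$ isogenous to $E$ satisfies*
$$v_2(m_{E_1})\ge\operatorname{rank}E_1(\mathbb Q)-\sigma .$$
*Moreover $\sigma=0$ if $\ell\ge5$, or if $T$ is a multiple of a rational point of order 9.*

**Corollary C.** *Watkins's conjecture holds if $E(\mathbb Q)_{\rm tors}$ is neither trivial nor $\mathbb Z/3\mathbb Z$. It also holds for every semistable curve with a rational isogeny of prime degree.*

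We do not settle the conjecture for general curves with trivial torsion, or with torsion $\mathbb Z/3\mathbb Z$ and $\sigma>0$.

### Method

Barrios and Roy [BR] read off the local data of a curve with a torsion point from the family that parametrizes it. We use this idea twice.

First, a point of order 2 allows only the types $\mathrm I_n^*$, $\mathrm{III}$ and $\mathrm{III}^*$ at an odd additive prime. Such a prime can contribute 2 to the descent bound, but it supplies only one Atkin–Lehner involution. For these types we can combine quadratic twists into an integral Atkin–Lehner eigenform, which supplies the missing factors of 2.

Second, if $L(E,1)=0$, the Atkin–Lehner cusps map to torsion points with nonsingular reduction everywhere. The parametrized families show that such points are rare. The semistable curves that remain are handled by an Eisenstein congruence.

The link between integral differentials and the modular degree is taken from [ARS, ČNS]. Congruences with quadratic twists appear in [CE]. We do not need the Manin constant conjecture, a proof of which appears in [CLN].

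### Notation

Let $f=\sum a_nq^n$ be the newform of $E$, let $\omega_E$ be a Néron differential, and put $X=X_0(N)$. For a weight two form $u$, put $\omega_u=u\,dq/q$ and define $u|\gamma$ by $\omega_{u|\gamma}=\gamma^*\omega_u$.

Let $W=\{w_Q\}\cong(\mathbb Z/2)^\nu$ be the Atkin–Lehner group, and write $f|w=\varepsilon(w)f$. The sign $\varepsilon_p$ at $p$ is the local root number, and it equals $-a_p$ if $p\parallel N$. For a local field $K$, let $E_0(K)$ be the group of points with nonsingular reduction on a minimal model. Finally, put
$$\eta=\begin{cases}0&v_2(N)\le1,\\-1&v_2(N)=2,\\1&v_2(N)\ge3.\end{cases}$$

## 2. Local data and descent

**Lemma 2.1.** *Suppose $E$ has a rational point of order 2 and additive reduction at an odd prime $p$. Then $v_p(N)=2$, and the quadratic twists of $E$ ramified at $p$ all have the same one of the following properties at $p$:*

1. *good reduction;*
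2. *multiplicative reduction;*
3. *conductor exponent 2 and local root number $\varepsilon_p$.*

*Proof.* By [BR, Theorems 3.3 and 3.7], $v_p(N)=2$ and the type is $\mathrm I_n^*$ ($n\ge0$), $\mathrm{III}$ or $\mathrm{III}^*$. A ramified twist changes $\mathrm I_n^*$ to $\mathrm I_n$ and interchanges $\mathrm{III}$ and $\mathrm{III}^*$. The last two types both have root number $\left(\frac{-2}p\right)$ for every odd $p$, including 3 [Ko, Theorem 1.1]. ∎

Let $T\in E(\mathbb Q)$ have prime order $\ell$, and let $\phi:E\to E'=E/\langle T\rangle$. Since $\ker\hat\phi\cong\mu_\ell$, we have Kummer maps
$$\kappa:E(K)\to K^\times/K^{\times\ell},\qquad \kappa':E'(K)\to H^1(K,\mathbb Z/\ell).$$
Let $L_v$ and $L'_v$ be their images for $K=\mathbb Q_v$.

**Lemma 2.2.**

(a) *If $K/\mathbb Q_p$ is finite and $T\in E_0(K)$, then every class in $\kappa(E(K))$ has valuation divisible by $\ell$.*

(b) *If $p\parallel N$, then one of $L_p,L'_p$ becomes trivial over the unramified quadratic extension of $\mathbb Q_p$.*

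*Proof.* (a) Let $F$ have divisor $\ell(T)-\ell(O)$. Then $\kappa(P)=F(P+R)/F(R)$ for general $R\in E(K)$. On the minimal regular model, $\operatorname{div}F=\ell\bar T-\ell\bar O+Z$ with $Z$ vertical. Since $\bar T$ and $\bar O$ meet the same component, $Z$ has intersection number zero with every component. So $Z$ is an integer multiple of the fibre, and the valuation of $F(R)$ modulo $\ell$ does not depend on $R$.

(b) Over that extension $K$ both curves are Tate curves. One of $\phi,\hat\phi$ is the natural map $K^\times/q^{\ell\mathbb Z}\to K^\times/q^{\mathbb Z}$, which is surjective. ∎

Now let $\ell=2$. The roles of $E$ and $E'$ are then symmetric, and $L_v,L_v'\subset\mathbb Q_v^\times/\mathbb Q_v^{\times2}$ are orthogonal for the Hilbert symbol. Call $L_p$ or $L'_p$ *odd* if it contains a class of odd valuation. We define:

- $S$, the set of odd primes $p$ for which both $L_p$ and $L_p'$ are odd, and $D=\prod_{p\in S}p$;
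- $\Sigma$, the set consisting of $-1$ and the primes $p$ with $v_p(N)$ odd;
- $\Xi$, the group of characters $(\mathbb Z/D)^\times\to\{\pm1\}$ that are trivial on $\Sigma$.

By Lemmas 2.2 and 2.1, each $p\in S$ has $v_p(N)=2$, so the elements of $\Sigma$ are prime to $D$. Write $|\Xi|=2^k$.

**Proposition 2.3.** $s(E)\le\nu-1+\eta+k$.

*Proof.* Let $\mathrm{Sel},\mathrm{Sel}'\subset\mathbb Q^\times/\mathbb Q^{\times2}$ be the Selmer groups defined by the $L_v$ and the $L_v'$. Descent by 2-isogeny gives
$$s(E)\le\dim\mathrm{Sel}+\dim\mathrm{Sel}'-2.$$

Let $A$ consist of the primes $p$ with $L_p$ odd, together with $-1$ if $-1\in L_\infty$. Define $A'$ likewise. Then add to $A$ every element of $\Sigma$ that lies in neither set. We have $\mathrm{Sel}\subset\langle A\rangle$ and $\mathrm{Sel}'\subset\langle A'\rangle$.

Since $(-1,-1)_\infty=-1$, the element $-1$ lies in exactly one of $A,A'$. By Lemma 2.2, a good prime lies in neither and a multiplicative prime lies in at most one. An odd prime lies in both only if it is in $S$. If $v_2(N)=2$, the ramification at 2 is tame, so $E$ and $E'$ acquire good reduction over an extension of $\mathbb Q_2$ of odd ramification index. Lemma 2.2(a) then shows that 2 lies in neither set. Hence
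$$|A|+|A'|\le1+\nu+|S|+\eta .$$

Let $\theta:\langle\Sigma\rangle\to\{\pm1\}^S$ be given by the Legendre symbols. Its rank is $|S|-k$. For $p\in S$, a non-square unit pairs non-trivially with every class of odd valuation, so it lies in neither $L_p$ nor $L'_p$. Thus $\theta$ is trivial on $\mathrm{Sel}\cap\langle\Sigma\rangle$, and
$$|A|-\dim\mathrm{Sel}\ge\dim\theta(\langle A\cap\Sigma\rangle).$$
The same holds for $A'$ and $\mathrm{Sel}'$. Since $\Sigma\subset A\cup A'$, the two right-hand sides add up to at least $|S|-k$. The result follows. ∎

## 3. The images of the cusps

In this section $E$ is any curve with $L(E,1)=0$. In particular $N>17$ [Cr].

Translate $\pi$ so that $\pi(\infty)=O$. The points $\pi(w\infty)$, $w\in W$, are rational, and they are torsion by the Manin–Drinfeld theorem. After composing $\pi$ with multiplication by an odd integer, we may assume that they have 2-power order. This does not change $v_2(\deg\pi)$. We have $\pi^*\omega_E=c\,\omega_f$ for a nonzero integer $c$ [Ed, Proposition 2].

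Let $g$ be an automorphism of $X$ with $f|g=\varepsilon(g)f$, where $\varepsilon(g)=\pm1$. Put $\psi(g)=\pi(g\infty)$. Then
$$\pi\circ g=\varepsilon(g)\pi+\psi(g),\qquad\psi(gg')=\psi(g)+\varepsilon(g)\psi(g').\tag{1}$$

Let $B$ be the group of points of 2-power order in $E(\mathbb Q)$ that lie in $E_0(\mathbb Q_p)$ for every $p$.

**Lemma 3.1.** $\psi(w_N)=O$ *and* $\psi(W)\subset B$.

*Proof.* The first claim holds because $\int_\infty^0\omega_f=L(E,1)=0$.

Fix $p$. The map $\pi$ extends from the smooth locus of the Katz–Mazur model of $X$ over $\mathbb Z_p$ to the Néron model of $E$. The cusp $\infty$ is a section of this smooth locus. The irreducible components of the special fibre are indexed by the type of the $p$-part of the level structure [KM, 13.4.7].

If $p\nmid Q$, then $w_Q$ is an automorphism of the model that preserves each component. So $\infty$ and $w_Q\infty$ meet the same connected component of the smooth part of the special fibre. Hence $\psi(w_Q)\in E_0(\mathbb Q_p)$. If $p\mid Q$, then (1) gives $\psi(w_Q)=\psi(w_{N/Q}w_N)=\psi(w_{N/Q})$, and the previous case applies. ∎

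A similar connectedness argument, for diamond operators, is used in [CLN].

**Lemma 3.2.**

(a) *If $N$ has an odd prime factor, then $B$ is cyclic. If $E$ has an odd additive prime, then $B=0$.*

(b) *If $E$ is semistable, then $|B|\le2$.*

(c) *Suppose $E$ is semistable and has a split prime, and that $T\in B$ has order 2 and does not reduce to $O$ modulo 2. Then $N$ is odd, and $4\mid p-a_p$ for some $p\mid N$.*

*Proof.* (a) For odd $p\mid N$, the group $B$ embeds in the group of nonsingular points modulo $p$. That group is cyclic, and it has order $p$ in the additive case.

(b) By (a) it suffices to exclude a point $P\in B$ of order 4. The family $E_{C_4}$ of [BR], in Tate's normalization, is
$$y^2+xy-\lambda y=x^3-\lambda x^2,\qquad P=(0,0),$$
with $c_4=16\lambda^2+16\lambda+1$ and $\Delta=\lambda^4(16\lambda+1)$.

If $v_p(\lambda)>0$, this equation is minimal at $p$ and $P$ reduces to the singular point.

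If $p$ is odd and $v_p(\lambda)<0$, then $v_p(j)<0$ and the reduction is multiplicative. So 4 divides $v_p(c_4)=2v_p(\lambda)$, say $v_p(\lambda)=-2i$. The equation $y^2+p^ixy-\lambda p^{3i}y=x^3-\lambda p^{2i}x^2$ is then minimal at $p$, and again $P$ reduces to the singular point.

Hence $\lambda=\pm2^{-i}$ with $i\ge0$. The reduction at 2 is not multiplicative, since otherwise $E_0(\mathbb Q_2)$ would embed in the unit group of the unramified quadratic extension of $\mathbb Q_2$, which has no element of order 4. So $N$ is odd. For $i>4$ we have $v_2(j)=8-i$, so $i\le8$. Thus $N$ divides the numerator of $1\pm2^{4-i}$, which contradicts $N>17$.

(c) On a global minimal model $T$ has integral coordinates. Moving it to $(0,0)$ gives
$$y^2+A_1xy=x^3+A_2x^2+A_4x.$$
Since $T$ is nonsingular modulo every prime, $A_4=\pm1$. With $u=A_1^2+4A_2$, we have $\Delta=u^2-64A_4$ and $c_4=u^2-48A_4$. Semistability forces $u$ to be odd. So $u\equiv1\pmod4$ and $N$ is odd.

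If $A_4=-1$, every prime factor of $u^2+64$ is $1\bmod 4$, and any split prime has the required property.

If $A_4=1$, then $u\ne9$ because $N\neq17$. So $u-8$ has a prime factor $p$. Modulo $p$ the curve is $(2y+A_1x)^2=4x(x+1)^2$. Hence $a_p=\left(\frac{-1}p\right)\equiv p\pmod4$. ∎

Suppose now that $4\mid N$. Then $t:z\mapsto z+\frac12$ is an involution of $X$ fixing $\infty$. We have $f|t=-f$, because $a_n=0$ for even $n$. Matrix multiplication shows that $t$ commutes on $X$ with $W_{\rm odd}=\{w_Q:Q\text{ odd}\}$.

If $8\mid N$, then $t$ also commutes with $t'=w_Ntw_N$. The four-group $\langle t,t'\rangle$ is then normalized by $W$. It meets $W$ trivially: $t$ fixes $\infty$, while $t'$ and $t't$ send $\infty$ to a cusp of denominator $N/2$, which is not in $W\infty$.

Define
$$G=\begin{cases}W&4\nmid N,\\ \langle t\rangle\times W_{\rm odd}&4\parallel N,\\ \langle t,t'\rangle\rtimes W&8\mid N,\end{cases}\qquad H=\ker(\varepsilon|_G),\qquad Y=X/H.$$
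Then
$$|H|\in\{2^{\nu-1},2^\nu\}\ \text{ if }4\nmid N,\qquad |H|=2^{\nu+\eta}\ \text{ if }4\mid N.\tag{2}$$

By (1) and Lemma 3.1, $\psi:H\to B$ is a homomorphism. The map $\pi$ is invariant under its kernel, so
$$|H|/|\psi(H)|\ \text{ divides }\deg\pi.\tag{3}$$

If $E$ has an odd additive prime, then $B=0$. In that case $\pi$ factors through a map $\pi_Y:Y\to E$, and
$$\deg\pi=|H|\deg\pi_Y.\tag{4}$$

## 4. An auxiliary cusp form

Assume that $E$ has a rational point of order 2, and keep the notation $S,D,\Xi,k$.

**Proposition 4.1.** *There is a form $h\in S_2(\Gamma_0(N))$ with the following properties.*

(i) *$h|w=\varepsilon(w)h$ for all $w\in W$, and $h|t=-h$ if $4\mid N$.*

(ii) *$h=\pm2^{-k}f+h^\perp$, with $h^\perp$ orthogonal to $f$ for the Petersson product.*

(iii) *As a $q$-series, $h(z)=\sum_{m\mid D^\infty}h_m(mz)$, where each $h_m$ is a $\mathbb Z$-linear combination of the forms $f(z+a/D)$, $a\in\mathbb Z$.*

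(iv) *$h$ is a $\mathbb Q$-linear combination of forms $\sqrt{d_\chi}\,g_\chi(mz)$ with $\chi\in\Xi$ and $m\geq1$. Here $d_\chi$ is the conductor of $\chi$, and $g_\chi$ is the newform of the twist $E^\chi$.*

*In particular, the Fourier coefficients of $h$ are real and lie in $\mathbb Z[\zeta_D]$.*

*Proof.* Put $V_pu(z)=p\,u(pz)$. For $\chi\in\Xi$, define $f_\chi=\bigl(\prod_{p\mid d_\chi}R_{p,\chi}\bigr)g_\chi$, where in the three cases of Lemma 2.1 we take respectively
$$R_{p,\chi}=1+\varepsilon_pV_p^2,\qquad 1-\varepsilon_pa_p(g_\chi)V_p,\qquad 1.$$
Each $f_\chi$ has level $N$, and $f_1=f$.

We claim that $f_\chi$ has the same Atkin–Lehner signs as $f$. At a prime $p\nmid d_\chi$, twisting multiplies the sign by the value at $p^{v_p(N)}$ of the primitive character attached to $\chi$. This value is 1 by the definition of $\Xi$. Also, $V_p$ commutes with the involutions at primes other than $p$.

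Now let $p\mid d_\chi$. Let $e$ be the conductor exponent of $g_\chi$ at $p$, and let $\epsilon$ be its sign at $p$, with $\epsilon=1$ if $e=0$. Then
$$(V_p^ig_\chi)|w_{p^2}=\epsilon\,V_p^{2-e-i}g_\chi\qquad(0\le i\le2-e).$$
In the three cases, $(e,\epsilon)$ is $(0,1)$, $(1,-a_p(g_\chi))$ and $(2,\varepsilon_p)$. This proves the claim. If $4\mid N$, then $f_\chi$ involves only odd powers of $q$, so $f_\chi|t=-f_\chi$.

Let $\zeta_D=e^{2\pi i/D}$, and set
$$\tau(\chi)=\sum_{a\in(\mathbb Z/D)^\times}\chi(a)\zeta_D^a,\qquad h=2^{-k}\sum_{\chi\in\Xi}\tau(\chi)f_\chi .$$
Then (i) holds. Since $D$ is squarefree and $\chi$ is even, $\tau(\chi)=\pm\sqrt{d_\chi}$, which gives (iv).

If $g_\chi=f$ for some $\chi\neq1$, then $E$ has complex multiplication by the field of $\chi$. This is impossible, because that field is real. Hence (ii) holds.

It remains to prove (iii). For $p\in S$, let $b_p$ be the $p$-th coefficient of the newform of the twist of $E$ by $\left(\frac\cdot p\right)$. In the three cases put respectively
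$$P_p(x)=\frac{1+\varepsilon_pp^2x^2}{1-b_px+px^2},\qquad\frac{1-\varepsilon_pb_ppx}{1-b_px},\qquad1.$$
In the first case $b_p$ is even, because the twist has a rational point of order 2. So in every case
$$P_p(x)=1+2\sum_{j\ge1}\beta_{p,j}x^j\qquad\text{with }\beta_{p,j}\in\mathbb Z.$$

Choose $x_p,y_p\in(\mathbb Z/D)^\times$ as follows. The class $x_p$ is a non-residue modulo $p$ and is $1$ modulo $D/p$. The class $y_p$ is $1$ modulo $p$ and is $p$ modulo $D/p$.

The Euler factor of $f_\chi$ at $p\in S$ is $P_p(\chi(y_p)p^{-s})$ if $p\mid d_\chi$, and 1 otherwise. So for every $\chi\in\Xi$ and $j\geq1$,
$$a_{p^j}(f_\chi)=\beta_{p,j}\,(1-\chi(x_p))\,\chi(y_p)^j .$$
By multiplicativity, for each $m\mid D^\infty$ there are integers $c_{m,y}$, independent of $\chi$, such that
$$a_{mn}(f_\chi)=\sum_{y\in(\mathbb Z/D)^\times}c_{m,y}\,\chi(yn)\,a_n\qquad\text{whenever }(n,D)=1.$$

Let $U=\bigcap_{\chi\in\Xi}\ker\chi$, which contains all squares. For $(n,D)=1$, orthogonality of characters gives
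$$2^{-k}\sum_{\chi\in\Xi}\tau(\chi)\chi(yn)=\sum_{a\in yU}\zeta_D^{an}.$$
Since $a_n=0$ when $(n,D)>1$, property (iii) holds with $h_m=\sum_yc_{m,y}\sum_{a\in yU}f(z+a/D)$. ∎

## 5. Proof of Theorem A when $4\nmid N$

In this section and the next we may assume $s(E)\ge1$. Then $L(E,1)=0$ by Kolyvagin's theorem [Kol], so Section 3 applies.

Let $\mathcal O$ be the completion of $\mathbb Z[\zeta_D]$ at a prime above 2. It is unramified over $\mathbb Z_2$.

**Lemma 5.1.** *Suppose $4\nmid N$. Let $\rho:Y\to A$ be a non-constant morphism over $\mathbb Q$ to a curve isogenous to $E$. Let $u\in M_2(\Gamma_0(N))$ have $q$-expansion in $\mathcal O[[q]]$ and satisfy $u|w=\varepsilon(w)u$ for all $w\in W$. Assume either that $u$ is cuspidal, or that $N$ is odd and the trace $\rho_*\omega_u$ is holomorphic. Then $\rho_*\omega_u\in\mathcal O\,\omega_A$.*

*Proof.* The Deligne–Rapoport model $\mathcal X/\mathcal O$ of $X$ is semistable, and it is smooth if $N$ is odd [DR]. The same is then true of $\mathcal Y=\mathcal X/H$ [Li, Proposition 10.3.48].

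The cusps $w\infty$ are disjoint sections of the smooth locus of $\mathcal X$, and together they meet every component of the special fibre. The group $H$ permutes them freely, so $\mathcal X\to\mathcal Y$ is étale along them. At each of them $\omega_u$ has the integral expansion $\pm u(q)\,dq/q$. Hence $\omega_u$, viewed on $Y$, is regular at the generic points of the special fibre of $\mathcal Y$.

If $u$ is cuspidal, then $\omega_u$ is a global section of the dualizing sheaf of $\mathcal Y$. By semistability, these sections are the invariant differentials on the Néron model of $\operatorname{Jac}Y$ [BLR, §§8.4, 9.7]. The trace $\rho_*$ is pull-back along $\rho^*:A\to\operatorname{Jac}Y$, which extends to Néron models. This proves the first case.

If $N$ is odd, then $\rho$ extends to a finite flat map between the smooth proper models. The trace map of duality preserves regularity at the generic point of the special fibre. This proves the second case. ∎

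Note that if $\rho^*\omega_A=c'\omega_f$, then $\rho_*\omega_f=(\deg\rho/c')\,\omega_A$. Moreover $\rho_*$ kills the cusp forms orthogonal to $f$.

### Curves with an odd additive prime

Apply Lemma 5.1 to $\pi_Y$ and the form $h$ of Proposition 4.1. It gives $2^{-k}\deg\pi_Y/c\in\mathcal O$, so $2^k\mid\deg\pi_Y$. By (2), (4) and Proposition 2.3,
$$v_2(\deg\pi)\ge\nu-1+k\ge s(E).$$

### Semistable curves

Here $k=0$ and $1\le s(E)\le\nu-1$. It suffices to show that $2^{\nu-1}\mid\deg\pi$.

By Lemma 3.2(b) and (3), this holds if $H=W$ or if $\psi(H)=0$. So assume that $[W:H]=2$ and $\psi(H)=B=\{O,T\}$.

If $\nu=2$, then $s(E)=1$. Monsky's theorem [Mo] says that the root number $-\varepsilon(w_N)$ equals $(-1)^{s(E)}$. So $H=\{1,w_N\}$ and $\psi(H)=0$, a contradiction. Thus $\nu\ge3$.

Let $\phi:E\to A=E/\langle T\rangle$. Then $\phi\pi$ factors through a map $\rho:Y\to A$, and
$$\deg\pi=2^{\nu-2}\deg\rho.$$
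We must show that $\deg\rho$ is even. Write $\phi^*\omega_A=c_\phi\omega_E$ with $c_\phi\in\mathbb Z$, and put $c'=cc_\phi$.

*Case 1: $T$ reduces to $O$ modulo 2.* Then $\phi$ is not an isomorphism of formal groups over $\mathbb Z_2$, so $c_\phi$ is even. Lemma 5.1 with $u=f$ gives $\deg\rho/c'\in\mathbb Z_2$. Hence $\deg\rho$ is even.

*Case 2: $T$ does not reduce to $O$ modulo 2.* Since $\varepsilon\neq1$, there is a split prime. By Lemma 3.2(c), $N$ is odd and $\prod_{p\mid N}(p-a_p)$ is divisible by $2^{\nu+1}$, hence by 16.

Let $\Delta(z)$ be the discriminant modular form. Because $\varepsilon\ne1$, the product
$$\Phi(z)=\prod_{d\mid N}\Delta(dz)^{\varepsilon(w_d)}$$
is a modular unit on $X$. Define $\mathcal E\in M_2(\Gamma_0(N))$ by $\omega_{\mathcal E}=-\frac1{24}\,d\log\Phi$. Since $\Phi\circ w$ is a constant multiple of $\Phi^{\varepsilon(w)}$, we have $\mathcal E|w=\varepsilon(w)\mathcal E$.

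The constant term of $\mathcal E$ is $\pm\frac1{24}\prod_{p\mid N}(p-a_p)$, which lies in $2\mathbb Z_2$. Its Dirichlet series is
$$\zeta(s)\zeta(s-1)\prod_{p\mid N}(1+\varepsilon_pp^{1-s}).$$
For $p\nmid N$, the point $T$ has nonzero reduction, so $a_p\equiv p+1\pmod2$. For $p\mid N$, the Euler factors of both $f$ and $\mathcal E$ are congruent to $(1-p^{-s})^{-1}$ modulo 2. Therefore
$$u=\tfrac12(f-\mathcal E)\in\mathbb Z_2[[q]].$$

Since $N$ is squarefree, every cusp lies in $W\infty$, so $\phi\pi$ sends every cusp to $O$. The norm of $\Phi$ to $A$ is therefore constant, and $\rho_*\omega_{\mathcal E}=0$. Hence
$$\rho_*\omega_u=\frac{\deg\rho}{2c'}\,\omega_A .$$
By Lemma 5.1, $\deg\rho$ is even. This proves Theorem A when $4\nmid N$. ∎

## 6. Proof of Theorem A when $4\mid N$

The model at 2 is no longer semistable, so we use periods in place of $q$-expansions. We need a form of Ihara's lemma modulo 2 that also applies to Eisenstein classes.

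We use the following fact of Fricke and Wohlfahrt [Wo].

> (F) If $a\mid b$, then $\Gamma(a)$ is generated by $\Gamma(b)$ and the unipotent elements of $\Gamma(a)$.

Let $\mathcal H=\varinjlim_nH^1(X(n)(\mathbb C),\mathbb F_2)$, where $X(n)$ is the connected compact modular curve. An element of $\mathcal H$ is a homomorphism $\Gamma(n)\to\mathbb F_2$, for some $n\ge3$, that kills unipotent elements. Two such homomorphisms are identified if they agree on a congruence subgroup. The group $\mathrm{GL}_2^+(\mathbb Q)$ acts by $(x|\delta)(\gamma)=x(\delta\gamma\delta^{-1})$.

**Lemma 6.1.** *Let $p$ be an odd prime. If $x\in\mathcal H$ is fixed by $\begin{pmatrix}1&a\\0&1\end{pmatrix}$ for all $a\in\mathbb Z[1/p]$, then $x=0$.*

*Proof.* We follow the method of Ihara and Ribet [Ih, Ri]. Let $x$ be defined on $\Gamma(np^j)$, where $n\ge3$ and $p\nmid n$. Put $\Gamma=\Gamma(n)$ and
$$\tilde\Gamma=\ker\bigl(\mathrm{SL}_2(\mathbb Z[1/p])\to\mathrm{SL}_2(\mathbb Z/n)\bigr).$$

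*Step 1: removing $p$ from the level.* The stabilizer of $x$ in $\tilde\Gamma$ contains $\Gamma(np^j)$. Its closure in $\mathrm{SL}_2(\mathbb Q_p)$ is open and contains all upper unipotent matrices, so it is the whole group. Hence $\tilde\Gamma$ fixes $x$.

We have $H^i(\mathrm{SL}_2(\mathbb Z/p^j),\mathbb F_2)=0$ for $i=1,2$. Indeed, the kernel of reduction modulo $p$ is a $p$-group, and $\mathrm{SL}_2(\mathbb F_p)$ has abelianization of odd order and trivial Schur multiplier. By inflation–restriction, $x$ extends to a homomorphism $x_0:\Gamma\to\mathbb F_2$. It kills unipotent elements, since their $p^j$-th powers lie in $\Gamma(np^j)$.

Let $\delta=\operatorname{diag}(p,1)$. The class $x|\delta$ is defined on $\Gamma(np^{j+1})$ and satisfies the same hypothesis. So it extends likewise to $x_1:\Gamma\to\mathbb F_2$.

On $\Gamma\cap\delta^{-1}\Gamma\delta=\Gamma\cap\Gamma_0(p)$, consider
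$$y(\gamma)=x_1(\gamma)-x_0(\delta\gamma\delta^{-1}).$$
This homomorphism kills unipotent elements and a congruence subgroup. By (F), it kills $\Gamma(np)$. So $y$ is either zero or the Legendre symbol modulo $p$ of the lower right entry.

*Step 2: $y=0$.* Let $R$ be the ring of Witt vectors of $\overline{\mathbb F}_p$, with fraction field $K$. Since $p$ is odd, $x_0$ and $x_1$ come from étale double covers of the smooth proper model of $X(n)$ over $R$.

Let $\mathcal Z/R$ be the Deligne–Rapoport model for $\Gamma\cap\Gamma_0(p)$. Its special fibre has two components, each of multiplicity one. Both degeneracy maps extend to $\mathcal Z$, so $y$ comes from an étale double cover of $\mathcal Z$. Any other $K$-form of this cover differs from it by a class in $K^\times/K^{\times2}$. Such a form is ramified along both components or along neither.

The cover defined by the Legendre symbol has a $K$-form given by the generators, modulo $\mathbb F_p^{\times2}$, of the universal subgroup $C$ of order $p$. This form is unramified along the component where $C$ is étale. Along the other component $C$ is étale-locally $\mu_p$, so the cover adjoins $\sqrt{\pm p}$ and is ramified. Hence $y=0$.

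*Step 3: conclusion.* The group $\tilde\Gamma$ is the amalgam of $\Gamma$ and $\delta^{-1}\Gamma\delta$ along their intersection [Se3, II.1.4]. Since $y=0$, the map $x_1$ extends to a homomorphism $\tilde\Gamma\to\mathbb F_2$. Every finite-index subgroup of $\mathrm{SL}_2(\mathbb Z[1/p])$ is a congruence subgroup [Se1]. So $x_1$ vanishes on a congruence subgroup, and $x=0$. ∎

Write $E(\mathbb C)=\mathbb C/\Lambda$, normalized so that $\pi(z)=\int_\infty^z\omega_f$. The lattice $\Lambda$ is stable under complex conjugation. Choose $\mathbb R$-linear maps $\lambda_1,\lambda_2:\mathbb C\to\mathbb R$ that form a basis of $\operatorname{Hom}(\Lambda,\mathbb Z)$, with $\lambda_1$ a multiple of the imaginary part.

Let $\mathcal M$ be the set of weight two cusp forms $u$, of any congruence level, such that
$$\lambda_1\Bigl(\int_z^{\gamma z}\omega_u\Bigr)\in\mathbb Z_{(2)}$$
for all $\gamma$ in some congruence subgroup. This is a $\mathbb Z_{(2)}$-module that contains $f$ and is stable under $\mathrm{GL}_2^+(\mathbb Q)$. Reducing periods modulo 2 gives an equivariant injection $\mathcal M/2\mathcal M\hookrightarrow\mathcal H$.

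**Lemma 6.2.** *The form $h$ of Proposition 4.1 lies in $\mathcal M$.*

*Proof.* For a series $u=\sum u_nq^n$ and $m\mid D^\infty$, call $\sum_{(n,D)=1}u_{mn}q^{mn}$ a *$D$-part* of $u$.

The $D$-parts of $h$ are the forms $h_m(mz)$. They lie in $\mathcal M$ by (iii), since $m$ is odd. The periods of $g_\chi$ lie in $d_\chi^{-1/2}\mathbb Q\Lambda$, because $E^\chi$ is the twist of $E$ by $\mathbb Q(\sqrt{d_\chi})$. So $h\in\mathbb Q\mathcal M$ by (iv).

It therefore suffices to prove the following for every odd squarefree $D$: *if $u=\sum u_nq^n\in\mathbb Q\mathcal M$ has all its $D$-parts in $\mathcal M$, then $u\in\mathcal M$.* We induct on the number of primes dividing $D$. The case $D=1$ is trivial.

Let $p\mid D$, and put
$$e_ju=p^{-j}\sum_{a\bmod p^j}u(z+a/p^j)=\sum_{p^j\mid n}u_nq^n .$$
The induction hypothesis for $D/p$ gives $(e_j-e_{j+1})u\in\mathcal M$. So $u-e_ju\in\mathcal M$ for all $j$. Since $e_ju$ is invariant under translation by $p^{-j}$, we obtain $u(z+p^{-j})-u(z)\in\mathcal M$ for all $j$.

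Let $i\ge0$ be minimal with $2^iu\in\mathcal M$. If $i\ge1$, the image of $2^iu$ in $\mathcal H$ is nonzero and is fixed by all translations in $\mathbb Z[1/p]$. This contradicts Lemma 6.1. ∎

**Lemma 6.3.** *If $4\mid N$, then the periods of $2\lambda_1(\omega_h)$ on $Y$ lie in $\mathbb Z_{(2)}$.*

*Proof.* For $r\in\mathbb P^1(\mathbb Q)$, put $F(r)=\lambda_1(\int_\infty^r\omega_h)$. Let $\Gamma^*\subset\mathrm{PGL}_2^+(\mathbb Q)$ be generated by $\Gamma_0(N)$, $t$ and the Atkin–Lehner matrices. By (i),
$$F(\gamma r)=F(\gamma\infty)+\varepsilon(\gamma)F(r)\qquad(\gamma\in\Gamma^*).$$
So the elements $\gamma$ with $2F(\gamma\infty)\in\mathbb Z_{(2)}$ form a subgroup $\Gamma'$. Every period of $\lambda_1(\omega_h)$ on $Y$ has the form $F(\gamma\infty)$ with $\gamma\in\Gamma^*$. It therefore suffices to show that $\Gamma'=\Gamma^*$.

We have $t\in\Gamma'$, since $t$ fixes $\infty$. Since $h$ has real coefficients, $\int_\infty^0\omega_h$ is real. So $F(0)=0$, and $w_N=\begin{pmatrix}0&-1\\N&0\end{pmatrix}$ lies in $\Gamma'$.

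Next let $Q$ be an odd divisor of $N$ prime to $N/Q$, possibly $Q=1$. Consider
$$\gamma=\begin{pmatrix}Qa&b\\2Ne&Qd\end{pmatrix},\qquad a,b,d,e\in\mathbb Z,\quad\det\gamma=Q.$$
We may assume $e\neq0$. Put $y=2Ne/Q$. Then $r=\gamma\infty=a/y$ and $r+\frac12=(a+y/2)/y$ are both in lowest terms. Moreover
$$y/2\equiv\tfrac{Q+1}2\,y\pmod N .$$
So $r$ and $r+\frac12$ are equivalent under $\Gamma_1(N)$.

By Lemma 6.2 and (F), the periods of $\lambda_1(\omega_h)$ on $\Gamma_1(N)$ lie in $\mathbb Z_{(2)}$. Hence $F(r+\frac12)-F(r)\in\mathbb Z_{(2)}$. But $F(r+\frac12)=-F(r)$, since $h|t=-h$. Thus $\gamma\in\Gamma'$.

These matrices include $\Gamma_0(2N)$ and a representative of each element of $W_{\rm odd}$. Finally, $\Gamma_0(N)$ is generated by its index two subgroup $\Gamma_0(2N)$ together with $w_Nt^2w_N^{-1}=\begin{pmatrix}1&0\\-N&1\end{pmatrix}$. So $\Gamma'=\Gamma^*$. ∎

### End of the proof

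By Proposition 2.3, it suffices to show that $v_2(\deg\pi)\ge\nu-1+\eta+k$.

*Suppose $k=0$.* For $w\in W_{\rm odd}$, the relation $tw=wt$ and (1) give $2\psi(w)=O$. Since $\psi(t)=\psi(w_N)=O$, the set $\psi(G)$ lies in the group generated by $\psi(W_{\rm odd})\subset B[2]$. That group is trivial if $N$ is a power of 2. Otherwise it has order at most 2, by Lemma 3.2(a). Now (2) and (3) give the required bound.

*Suppose $k\ge1$.* Then $E$ has an odd additive prime, so (4) holds. The form $\lambda_2(\omega_f)$ has integral periods on $Y$, since it is pulled back from $E$ by $\pi_Y$. By Lemma 6.3, its cup product with $2\lambda_1(\omega_h)$ lies in $\mathbb Z_{(2)}$.

The form $h^\perp$ contributes nothing to this cup product, because it is orthogonal to $f$. So by (ii),
$$\int_Y2\lambda_1(\omega_h)\wedge\lambda_2(\omega_f)=\pm2^{1-k}\int_Y\lambda_1(\omega_f)\wedge\lambda_2(\omega_f)=\pm2^{1-k}\deg\pi_Y .$$
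Hence $2^{k-1}\mid\deg\pi_Y$. By (2) and (4),
$$v_2(\deg\pi)\ge(\nu+\eta)+(k-1).$$
This completes the proof of Theorem A. ∎

## 7. Odd torsion

*Proof of Theorem B.* Let $r=\operatorname{rank}E(\mathbb Q)$. We may assume $r\ge1$, and by Theorem A we may assume $E_1(\mathbb Q)[2]=0$. Normalize a parametrization of $E_1$ as in Section 3. It is then invariant under $\ker(\varepsilon|_W)$. This gives $v_2(m_{E_1})\ge\nu-1$, which is the bound of [DK]. It remains to show that $r+1\le\nu+\sigma$.

The kernel of $\phi$ has $\ell$ rational points and the kernel of $\hat\phi$ has one. Comparing kernels and cokernels in $\hat\phi\phi=[\ell]$ gives
$$r+1=\dim\kappa(E(\mathbb Q))+\dim\kappa'(E'(\mathbb Q)).$$

Since $\ell$ is odd, a class in $\mathbb Q^\times/\mathbb Q^{\times\ell}$ is determined by its valuations. A class in $H^1(\mathbb Q,\mathbb Z/\ell)$ is determined by its restrictions to inertia.

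Let $\delta_p$ be the dimension of the image of $L_p$ in $\mathbb Z/\ell$ under the valuation. Let $\delta_p'$ be the dimension of the image of $L'_p$ in $\operatorname{Hom}(\mathbb Z_p^\times,\mathbb Z/\ell)$. Each is 0 or 1, and
$$r+1\le\sum_p(\delta_p+\delta_p').$$
We bound the terms one prime at a time.

- **Good $p$.** Lemma 2.2(a) gives $\delta_p=0$. The kernel of reduction over $\mathbb Q_p$ has no odd torsion, so $\phi$ extends to an étale isogeny over $\mathbb Z_p$. Hence $\delta_p'=0$.
- **Multiplicative $p$.** Lemma 2.2(b) gives $\delta_p+\delta'_p\le1$.
- **Additive $p$ with $T\in E_0(\mathbb Q_p)$.** Lemma 2.2(a) gives $\delta_p=0$.
- **Additive $p$ with $T\notin E_0(\mathbb Q_p)$.** The component group has order at most 4. So $\ell=3$, and $T$ is not a multiple of a rational point of order 9. If $p\equiv2\pmod3$, then $\operatorname{Hom}(\mathbb Z_p^\times,\mathbb Z/3)=0$ and $\delta_p'=0$.

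Summing gives $r+1\le\nu+\sigma$. The last item also proves the final assertion of the theorem. ∎

*Proof of Corollary C.* A torsion group over $\mathbb Q$ other than $0$ and $\mathbb Z/3\mathbb Z$ contains a point of order 2, 5, 7 or 9. So Theorem A or Theorem B applies.

If a semistable curve has a rational isogeny of prime degree $\ell$, then it or its image has a rational point of order $\ell$ [Se2, §5.4]. If $\ell=2$, both curves have one and Theorem A applies. If $\ell$ is odd, Theorem B applies with $\sigma=0$. ∎
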